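\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb,mathrsfs,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Phyl}{\mathrm{Phyl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\maps}{\colon}
\newcommand{\define}[1]{{\bf \boldmath{#1}}}

\title{Coproducts of Operads and Spaces of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baez and Otter proved that the space of $n$-ary operations of the phylogenetic operad $\Com+[0,\infty)$ is the product of the Billera--Holmes--Vogtmann tree space and $[0,\infty)^{n+1}$. We replace both summands. Let $O$ be a topological operad and $M$ a topological monoid whose spaces are equivariant retracts of countable cell complexes, and suppose that $\pi_0(M)$ is a group. We show that $(O+M)_n\cong \T_n(O,M)\times M^{n+1}$ for all $n\ge2$, where $\T_n(O,M)$ is the space of trees with vertices labelled by $O$ and internal edges labelled by $M$. Neither hypothesis can be dropped. For arbitrary $O$ and $M$ we determine exactly when the obvious bijection between the two sides is a homeomorphism. To handle the other cases, we prove that many coproducts of operads are manifolds modelled on $\R^\infty$. It follows that phylogenetic trees with extinctions form a space homeomorphic to $\R^\infty$. We also find the homeomorphism type of the Boardman--Vogt construction for a large class of operads.
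\end{abstract}

\maketitle

\section{Introduction}

A phylogenetic tree records two things: how lineages branch, and how much time passes between branchings. Baez and Otter \cite{BO} showed that these ingredients combine freely. Branching is governed by the operad $\Com$, which has a single operation of each positive arity. Time is governed by the monoid $[0,\infty)$, regarded as an operad concentrated in arity one. Phylogenetic trees are then the operations of the coproduct $\Phyl=\Com+[0,\infty)$. Their main topological result \cite[Thm.\ 11]{BO} is a homeomorphism
\begin{equation}\label{eq:BO}
\Phyl_n\cong \T_n\times[0,\infty)^{n+1}\qquad(n\ne1).
\end{equation}
Here $\T_n$ is the tree space of Billera, Holmes and Vogtmann \cite{BHV}, and the second factor lists the lengths of the edges at the root and the leaves.

Both sides of \eqref{eq:BO} make sense for any topological operad $O$ and topological monoid $M$. An operation of $O+M$ is a tree with vertices labelled by $O$ and edges labelled by $M$. Forgetting the labels of the external edges gives a space $\T_n(O,M)$. For example, $\T_n(O,[0,\infty])$ is the space $W(O)_n$ of Boardman and Vogt \cite{BV}. For $n\ne1$ there is an obvious bijection
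\[ \beta\maps (O+M)_n\to\T_n(O,M)\times M^{n+1}. \]
One might expect it to be a homeomorphism. But watch what happens when a unary operation $a$ approaches the identity:
\[
\begin{tikzpicture}[scale=0.8]
\draw (0,0)--(0,2) (-0.8,2.8)--(0,2)--(0.8,2.8);
\node at (0,1){$\bullet$}; \node at (-0.4,1){$a$};
\node at (0,2){$\bullet$}; \node at (-0.45,1.9){$f$};
\node at (0.3,0.5){$s$}; \node at (0.3,1.5){$t$};
\node at (2.5,1.4){$\leadsto$};
\draw (5,0)--(5,2) (4.2,2.8)--(5,2)--(5.8,2.8);
\node at (5,2){$\bullet$}; \node at (4.55,1.9){$f$};
\node at (5.7,1){$s+t$};
\end{tikzpicture}
\]
The length of the root edge jumps from $s$ to $s+t$. The same jump occurs in biology, when a side branch leading to an extinct species shrinks to nothing. So we ask:
\begin{itemize}
\item When is $\beta$ a homeomorphism?
\item When it is not, are the two sides homeomorphic anyway?
\item What are these spaces?
\end{itemize}

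Theorem \ref{thm:canonical} answers the first question for all $O$ and $M$. For $M=[0,\infty)$, the identity of $O$ must be `detached': it must be an isolated point, and it must not be a composite of other operations. This holds for $\Com$. It fails for the little discs operads, and for the operad $\Com_+$ of commutative monoids, which describes branching with extinctions.

Our main result, Theorem \ref{thm:main}, says that \eqref{eq:BO} survives the failure of $\beta$. We have
\[ (O+M)_n\cong\T_n(O,M)\times M^{n+1}\qquad(n\ge2) \]
whenever $\pi_0(M)$ is a group and $O$ and $M$ are `tame', meaning that their spaces are equivariant retracts of countable cell complexes. We assume nothing about composition in $O$, and the symmetric groups need not act freely. The condition on $\pi_0(M)$ is necessary if the homeomorphism is to respect the projection to $\T_n(O,M)$ up to homotopy for all such $O$. Without tameness the statement is false, even for $M=[0,\infty)$ and $O$ compact Hausdorff. We show this in Proposition \ref{prop:wild}.

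The reason for the main result lies in the third question. When the identity is not detached, arbitrarily complicated trees can sprout continuously from any edge. This gives enough room to make both sides into manifolds modelled on $\R^\infty=\operatorname{colim}\R^d$, and such manifolds are classified by their homotopy type. Theorem \ref{thm:manifold} says when this happens for a coproduct of any two tame operads. In Section \ref{sec:W} we deduce that
\[ (O+[0,\infty))_n\;\cong\; W(O)_n\;\cong\; O_n\times\R^\infty\qquad(n\ne1) \]
for every tame operad whose identity is not detached.

We build on two bodies of work. Descriptions of coproducts by labelled trees appear in \cite{GJ,FV,BO}; in particular, the bijection $\beta$ is implicit in \cite{BO}. Dwyer and Hess \cite{DH} use a filtration like that of Section \ref{sec:coproduct} to study the homotopy type of coproducts of simplicial operads. On the topological side, $\R^\infty$-manifolds were classified by Heisey \cite{Hei} and characterized by Sakai \cite{Sak}. The idea of recognizing free algebraic objects as such manifolds goes back to Zarichnyi's work on free topological groups \cite{Zar}, and was pursued by Banakh and Hryniv \cite{BH1,BH2}. The closest result we know on the homeomorphism type of $W(O)$ is Salvatore's theorem that the Fulton--MacPherson operad, whose identity is detached, is isomorphic to its $W$ construction \cite{Sal}.

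\section{Trees and tree spaces}\label{sec:trees}

We work with compactly generated weak Hausdorff spaces \cite{Stri}. Thus products of quotient maps are quotient maps. Quotients by finite groups, pushouts along closed inclusions, and sequential colimits of closed inclusions are computed as for ordinary spaces. We write $I=[0,1]$. Operads are symmetric, unital and topological, and may have operations of arity $0$. A monoid is an operad with only unary operations. For a set $A$ with $j$ elements, $O(A)=O_j\times_{S_j}\mathrm{Bij}(A,\{1,\dots,j\})$ is the space of operations with inputs indexed by $A$.

As in \cite{BO}, an \define{$n$-tree} is a finite rooted tree with leaves numbered $1,\dots,n$. The root and leaves do not count as vertices, and the edges that meet them are \define{external}. A vertex $v$ may have any finite set $\mathrm{in}(v)$ of incoming edges, including the empty set. There is one tree with no vertices, a $1$-tree. We draw the root at the bottom.

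\begin{defn}
Let $O$ and $P$ be operads. A \define{coloured tree} $T$ is a tree each of whose vertices is declared to be an $O$-vertex or a $P$-vertex. It is \define{alternating} if adjacent vertices have different colours. Its space of \define{labellings} is
\[ L(T)=\prod_{O\text{-vertices }v}O(\mathrm{in}(v))\times\prod_{P\text{-vertices }v}P(\mathrm{in}(v)), \]
and $D(T)\subseteq L(T)$ is the closed subspace where some label is an identity. A labelled tree is \define{reduced} if it is alternating and no label is an identity.
\end{defn}

We identify labelled trees that are isomorphic. The operations of $O+P$ are the reduced trees, as we recall in Section \ref{sec:coproduct}.

Now let $P=M$ be a monoid and let $n\ne1$. An $M$-vertex is unary, so it can be read as a label on an edge. The monoid $G=M\times(M^{\mathrm{op}})^n$, whose underlying space is $M^{n+1}$, acts on $(O+M)_n$ by
\[ g\cdot x=g_0\circ x\circ(g_1,\dots,g_n). \]

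\begin{defn}
The \define{tree space} $\T_n(O,M)$ is the quotient of $(O+M)_n$ by the equivalence relation generated by $x\sim g\cdot x$. We write $\pi$ for the quotient map.
\end{defn}

Call an $M$-vertex \define{outer} if it meets an external edge, and call a reduced tree with no outer vertices a \define{core}. Since $n\ne1$, every reduced tree is $g\cdot x$ for a unique $g\in G$ and a unique core $x$. So the points of $\T_n(O,M)$ correspond to cores, and $\beta(g\cdot x)=(\pi(x),g)$ defines the bijection of the introduction.

\begin{defn}
The identity of $O$ is \define{detached} if it is an isolated point of $O_1$ and the equation $f\circ_i f'=1_O$ implies $f=f'=1_O$.
\end{defn}

\begin{theorem}\label{thm:canonical}
Let $O$ be any operad, $M$ any monoid, and $n\ne1$. If $1_O$ is detached, or if both $1_O$ and $1_M$ are isolated, then $\beta$ is a homeomorphism. The converse holds provided $O_n\ne\emptyset$ and $M\ne\{1\}$.
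\end{theorem}

To go further we need a condition on the spaces involved. For a finite group $\Gamma$, a \define{countable $\Gamma$-cell complex} is built from the empty space by attaching countably many cells $\Gamma/H\times I^d$ in a sequence of stages, with no restriction on the order of the dimensions.

\begin{defn}
A space is \define{tame} if it is a retract of a countable cell complex. An operad $O$ is \define{tame} if each $O_j$ is an equivariant retract of a countable $S_j$-cell complex.
\end{defn}

Countable discrete operads and realizations of countable simplicial operads are tame. So is any operad whose spaces are equivariant Euclidean neighbourhood retracts, since invariant open subsets of representations can be triangulated equivariantly \cite{Ill}. This covers the little discs operads, for example. Here is our main result.

\begin{theorem}\label{thm:main}
For a tame monoid $M$, the following are equivalent.
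\begin{enumerate}
\item The monoid $\pi_0(M)$ is a group.
\item For every tame operad $O$ and every $n\ge2$ there is a homeomorphism
\[ (O+M)_n\cong\T_n(O,M)\times M^{n+1} \]
whose first component is homotopic to $\pi$.
\end{enumerate}
If these hold and $M$ is commutative or contractible, there is such a homeomorphism for $n=0$ too.
\end{theorem}

In general this homeomorphism depends on choices, and we do not claim that it respects composition or the action of $S_n$. Its construction goes along with a result on arbitrary pairs of tame operads. An \define{$\R^\infty$-manifold} is a paracompact Hausdorff space, possibly empty, that is locally homeomorphic to open subsets of $\R^\infty$.

\begin{theorem}\label{thm:manifold}
Let $O$ and $P$ be tame operads. Suppose that the identity of one is not detached and the identity of the other is not isolated. Then $(O+P)_n$ is an $\R^\infty$-manifold for every $n\ge0$. The converse holds if $O_1$ and $P_1$ are finite-dimensional.
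\end{theorem}

We prove Theorem \ref{thm:canonical} in Section \ref{sec:monoid}, Theorem \ref{thm:manifold} in Section \ref{sec:infinite} and Theorem \ref{thm:main} in Section \ref{sec:splitting}. The general topology we need is collected in Appendix \ref{app}.

\section{Coproducts of operads}\label{sec:coproduct}

There are two moves that simplify a labelled tree. We can \define{contract} an edge whose ends have the same colour, composing their labels. We can also \define{delete} a vertex labelled by an identity, joining its two edges.

\begin{lemma}
These moves take each labelled tree $x$ to a unique reduced tree $r(x)$.
\end{lemma}

\begin{proof}
Each move lowers the number of vertices, so by Newman's lemma \cite{New} it suffices to compare two moves applied to the same tree. Two contractions commute by associativity. Two deletions commute. Deleting $v$ commutes with contracting an edge that does not meet $v$. If the edge does meet $v$, the two moves have the same result by the unit law.
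\end{proof}

Fix $n$, and let $F^k$ be the set of reduced $n$-trees with at most $k$ vertices. Put
\[ L^k=\coprod_T L(T)/\Aut(T),\qquad D^k=\coprod_T D(T)/\Aut(T), \]
where $T$ runs over the isomorphism classes of alternating $n$-trees with $k$ vertices.

\begin{proposition}\label{prop:filtration}
For any operads $O$ and $P$, the operations of $O+P$ are the reduced trees, composed by grafting and reducing. The map $r\maps\coprod_T L(T)\to(O+P)_n$, with $T$ running over all coloured $n$-trees, is a quotient map. The space $(O+P)_n$ is the colimit of the closed subspaces $F^k$, and
\[ F^k=F^{k-1}\cup_{D^k}L^k \]
with attaching map $r$.
\end{proposition}

\begin{proof}
The pushout formula holds for sets. Starting from $F^{-1}=\emptyset$, we use it to topologize $F^k$, and show by induction that $r\maps L(T)\to F^k$ is continuous when $T$ has at most $k$ vertices.

Let $T$ have $k$ vertices. Then $D(T)$ is a finite union of closed sets, on each of which $r$ factors through the deletion of a fixed vertex. So $r\maps D^k\to F^{k-1}$ is continuous, and we can form the pushout. If $T$ is alternating, $r\maps L(T)\to F^k$ is continuous by construction. Otherwise it factors through a contraction, and is continuous by induction.

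The colimit of the $F^k$ is therefore a compactly generated weak Hausdorff space, and $r$ is a quotient map onto it. It follows that grafting and reducing is continuous, so we obtain an operad. Trees with one vertex define morphisms to it from $O$ and $P$. Given morphisms from $O$ and $P$ to an operad $Q$, we can evaluate labelled trees in $Q$. Evaluation is continuous and is unchanged by the moves, so it gives a morphism extending the given two. This morphism is unique because $O$ and $P$ generate.
\end{proof}

If $O$ and $P$ are tame, it follows from Lemma \ref{lem:cells} that the spaces $(O+P)_n$ are tame.

\section{The coproduct of an operad and a monoid}\label{sec:monoid}

Let $M$ be a monoid and $n\ne1$. We abbreviate $E=(O+M)_n$ and $\T=\T_n(O,M)$. Let $E^k$ be the set of operations whose core has at most $k$ vertices, and let $\T^k=\pi(E^k)$. Thus $E^0=\emptyset$ and $F^k\subseteq E^k\subseteq F^{k+n+1}$. Let $\bar L^k\subseteq L^k$ and $\bar D^k\subseteq D^k$ consist of the summands for which $T$ has no outer vertices.

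\begin{lemma}\label{lem:core}
The spaces $E$ and $\T$ are the colimits of their closed subspaces $E^k$ and $\T^k$, and
\[ E^k=E^{k-1}\cup_{G\times\bar D^k}(G\times\bar L^k),\qquad \T^k=\T^{k-1}\cup_{\bar D^k}\bar L^k, \]
with attaching maps $(g,x)\mapsto g\cdot r(x)$ and $\pi r$. If $O$ and $M$ are tame, so is $\T$.
\end{lemma}

\begin{proof}
The first formula holds for sets. As before, we use it to topologize $E^k$, showing inductively that $G$ acts continuously and that $r\maps L(T)\to E^k$ is continuous when $T$ has at most $k$ vertices. The action is continuous because $G\times-$ preserves pushouts. For $r$, the only new case is that of a tree with an outer vertex. Then $r(x)=g\cdot r(x')$, where $x'$ is $x$ with that vertex removed and $g$ records its label. So induction applies.

By Proposition \ref{prop:filtration}, the identity $E\to\operatorname{colim}E^k$ is continuous. Its inverse is continuous because $(g,x)\mapsto g\cdot r(x)$ is continuous as a map to $E$. Dividing by $G$ commutes with colimits, which gives the description of $\T$. Tameness follows from Lemma \ref{lem:cells}.
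\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
Assume one of the two conditions. Let $Z^k\subseteq\bar L^k$ be the set where no label is an isolated identity. It is open and closed, and its complement lies in $\bar D^k$. So by Lemma \ref{lem:core}, the maps $\coprod_k G\times Z^k\to E$ and $\coprod_k Z^k\to\T$ are quotient maps.

We claim that $r(x)$ is a core for $x\in Z^k$. If both identities are isolated, $x$ is already a core. If $1_O$ is detached, reducing $x$ only deletes $M$-vertices and merges the neighbouring $O$-vertices. The label $1_O$ never arises, so no $M$-vertex becomes outer. This proves the claim. Hence $\beta(g\cdot r(x))=(\pi r(x),g)$ for $x\in Z^k$. Thus $\beta$ is a bijection compatible with two quotient maps out of $\coprod_k G\times Z^k$, and so it is a homeomorphism.

Conversely, suppose $\beta$ is continuous. Then the label $g_0$ of the root edge is a continuous function on $E$. Choose $x\in O_n$ and $m\ne1$ in $M$. For $a\in O_1$, the root label of $a\circ m\circ x$ is $m$ if $a=1$, and is $1$ otherwise. So $1_O$ is isolated. If it is not detached, we have $f\circ_i f'=1_O$ with $f,f'\ne1_O$. For $t\in M$, the root label of
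\[ \bigl(f\circ_i(t\circ f')\bigr)\circ m\circ x \]
is $m$ if $t=1$, and is $1$ otherwise. So $1_M$ is isolated.
\end{proof}

For $O=\Com$ and $M=[0,\infty)$, the space $\coprod_k Z^k$ has one orthant for each $n$-tree without vertices of arity $0$ or $1$. These finitely many orthants are glued along faces just as in \cite{BHV}. Thus $\T_n(\Com,[0,\infty))=\T_n$, and we recover \eqref{eq:BO}.

\section{Infinite-dimensional coproducts}\label{sec:infinite}

We now make precise what it means for a space to have enough room. Write $J=[\frac12,1]$.

\begin{defn}
A tame space $X$ is \define{roomy} if for every compact $K\subseteq X$ and every $d\ge1$ there is a map $\Theta\maps K\times I\times J^d\to X$ such that:
\begin{enumerate}
\item $\Theta(x,0,e)=x$;
\item $\Theta(x,s,e)\notin K$ for $s>0$;
\item if $\Theta(x,s,e)=\Theta(x',s',e')$ with $s,s'>0$, then $e=e'$.
\end{enumerate}
\end{defn}

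We express the last condition by saying that $\Theta(x,s,e)$ \define{determines} $e$. The space $\R^\infty$ is roomy: for $K\subseteq\R^k$, take $\Theta(x,s,e)=(x,s,se)\in\R^{k+1+d}$. The product of a roomy space and a tame space is clearly roomy. The next lemma is a form of the theorems of Heisey and Sakai \cite{Hei,Sak}; we include a proof in Appendix \ref{app}.

\begin{lemma}\label{lem:classification}
Every roomy space is an $\R^\infty$-manifold. Every homotopy equivalence between roomy spaces is homotopic to a homeomorphism.
\end{lemma}

To show that a coproduct is roomy, we write the coordinates of $e$ into a long unary operation that grows out of the identity. We must make sure that no cancellation erases them.

\begin{lemma}\label{lem:code}
Let $O$ and $P$ be tame, with $1_O$ not detached and $1_P$ not isolated. For all $k$ and $d$ there is a map $\theta\maps I\times J^d\to(O+P)_1$ with $\theta(0,e)=1$ and the following property. For $s>0$ and $x\in F^k$, the reduced tree $\theta(s,e)\circ x$ has more than $k$ $O$-vertices and determines $e$. If $P$ is a monoid and $n\ne1$, the same is true of its core.
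\end{lemma}

\begin{proof}
We write composition with a unary operation as juxtaposition. By Lemma \ref{lem:tame} there is an injective path $p\maps I\to P_1$ with $p(0)=1$. Since $1_O$ is not detached, at least one of the following cases occurs. We choose one and use it to define a path $w$ in $(O+P)_1$.
\begin{enumerate}
\item[(a)] The identity $1_O$ is not isolated. Take an injective path $a\maps I\to O_1$ with $a(0)=1$, and put $w(s)=a(s)\,p(s)$.
\item[(b)] We have $ff'=1_O$ with $f,f'\in O_1\setminus\{1\}$. Put $w(s)=f\,p(s)\,f'\,p(s)$.
\item[(c)] We have $f\circ_2c=1_O$ with $f\in O_2$ and $c\in O_0$. Put
\[ b(s)=p(s)\circ f\circ\bigl(p(s)c,\;p(s)c\bigr),\qquad w(s)=\bigl(f\circ_2b(s)\bigr)\,p(s). \]
\end{enumerate}
In each case $w(0)=1$; in case (c) this is because $b(0)=f\circ(c,c)=c$. For $s>0$ the tree $w(s)$ is reduced as written. Its bottom vertex is an $O$-vertex, and the vertex next to its leaf is a $P$-vertex. Consequently, if a reduced tree $y$ has an $O$-vertex at the bottom, then $w(s)y$ is reduced as written and again has an $O$-vertex at the bottom.

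We claim that for $s>0$ and $x\in F^k$, the reduced form $y$ of $w(s)^{k+2}x$ has an $O$-vertex at the bottom.

In cases (a) and (b), $w(s)^{k+2}$ is a chain of more than $k$ unary vertices. After grafting, the only possible move is to contract the edge between this chain and $x$. If the resulting label is not an identity, the tree is reduced. If it is, we delete it, and are in the same situation with one vertex fewer in both the chain and $x$. So at most $k$ vertices of the chain are affected, and the bottom one survives.

In case (c), let $x'$ be the reduced form of $p(s)x$, so that $w(s)x=f\circ(x',b(s))$. The only possible move merges $f$ with the bottom vertex of $x'$. The result has an $O$-vertex at the bottom and is reduced, unless $x'\in O_0$ and $f\circ_1x'=1_O$. In that event $w(s)x=b(s)$. But the reduced form of $p(s)b(s)$ contains a binary vertex, so it is not in $O_0$, and the exception cannot occur twice in a row. Thus $w(s)^2x$ has an $O$-vertex at the bottom, and the claim follows.

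Now define
\[ \theta(s,e)=w(se_1)\cdots w(se_d)\,w(s)^{2k+4}. \]
For $s>0$ the claim shows that
\[ \theta(s,e)\circ x=w(se_1)\cdots w(se_d)\,w(s)^{k+2}\,y \]
with the right side reduced as written. It has more than $k$ $O$-vertices. We can read off its first $d+1$ factors by walking up from the root. In case (c) we choose, at each binary vertex, the branch with more vertices. This avoids the side branch $b$, because the other branch contains a further factor $w$. Since $p$ is injective, we recover $se_1,\dots,se_d$ and $s$, and hence $e$.

Finally, passing to the core removes no $O$-vertices and changes only $y$. So the same procedure applies to the core.
\end{proof}

\begin{corollary}\label{cor:roomy}
Under the hypotheses of Lemma \ref{lem:code}, every space $(O+P)_n$ is roomy.
\end{corollary}

\begin{proof}
A compact subset lies in some $F^k$. Take $\Theta(x,s,e)=\theta(s,e)\circ x$.
\end{proof}

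\begin{proof}[Proof of Theorem \ref{thm:manifold}]
The first statement follows from Corollary \ref{cor:roomy} and Lemma \ref{lem:classification}. If its hypothesis fails, then either both identities are isolated or one of them, say $1_O$, is detached. In the first case each $D^k$ is open and closed in $L^k$, so the identity is isolated in $(O+P)_1$. In the second case, a labelled $1$-tree reduces to an element of $P_1$ exactly when all its $O$-labels are identities. This is an open condition, so the subspace $P_1$ of $F^1=O_1\vee P_1$ is open in $(O+P)_1$. Either way $(O+P)_1$ has a nonempty finite-dimensional open subset, so it is not an $\R^\infty$-manifold.
\end{proof}

\section{Splitting off the external edges}\label{sec:splitting}

We return to the notation of Section \ref{sec:monoid}. The labels of the external edges may be discontinuous, but they have continuous substitutes.

For $n\ge2$, consider the paths from the root of a labelled tree to its $n$ leaves. Let $\lambda_0$ be the product of the $M$-labels that lie on all these paths. Let $\lambda_i$ be the product of those that lie on the $i$th path and on no other. In each product we list the factors from the root upwards. These functions are continuous on each $L(T)$ and are unchanged by the moves. So they define a map
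\[ \lambda\maps E\to G,\qquad\text{with}\quad\lambda(g\cdot x)=g\,\lambda(x). \]
For $n=0$ and $M$ commutative, the product of all the $M$-labels gives a map $\lambda$ with the same property. For $n=0$ and $M$ contractible but not commutative, we let $\lambda$ be constant.

In the next two lemmas we assume that $O$ and $M$ are tame, that $\pi_0(M)$ is a group, and that we are in one of these three cases. Translations in $G$ are then homotopy equivalences. So in all three cases, the map $g\mapsto\lambda(g\cdot x)$ is a homotopy equivalence $G\to G$ for every $x\in E$.

\begin{lemma}\label{lem:equivalence}
The map $(\pi,\lambda)\maps E\to\T\times G$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Consider the map
\[ S\maps G\times\bar L^k\to G\times\bar L^k,\qquad S(g,x)=\bigl(\lambda(g\cdot r(x)),x\bigr). \]
It is a map of trivial bundles over $\bar L^k$ and a homotopy equivalence on each fibre. So it is a weak equivalence, and hence a homotopy equivalence, since tame spaces have the homotopy type of CW complexes. The same holds over $\bar D^k$. By Lemma \ref{lem:core}, the map $E^k\to\T^k\times G$ is the map of pushouts induced by these two maps and $E^{k-1}\to\T^{k-1}\times G$. Since $\bar D^k\to\bar L^k$ is a cofibration, induction and the gluing lemma show that it is a homotopy equivalence. In the colimit we get a weak equivalence between tame spaces.
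\end{proof}

It remains to show that $\T$ is roomy. We cannot simply compose with $\theta$, since that would require a continuous choice of label for the root edge. Instead we make such a choice after an arbitrarily small deformation. The way we patch homotopies together is borrowed from the usual proof that fibrations can be glued along cofibrations; compare \cite{Cla}.

\begin{lemma}\label{lem:treeroomy}
If $1_O$ is not detached and $1_M$ is not isolated, then $\T$ is roomy.
\end{lemma}

\begin{proof}
Let $\Pi$ be the contractible space of paths in $G$ that end at $1$, and put
\[ \hat E^k=\{(x,\gamma)\in E^k\times\Pi:\gamma(0)=\lambda(x)\}. \]
Let $C^k$ be the mapping cylinder of the map $\hat E^k\to\T^k$ sending $(x,\gamma)$ to $\pi(x)$. We write points of a mapping cylinder as $[y,s]$ and call $s\in I$ the \define{height}, with the target of the map at height $0$. We first construct homotopies
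\[ R^k_t\maps C^k\to C^k\qquad(t\in I) \]
such that $R^k_0$ is the identity and $R^k_t$ takes values at positive height for $t>0$. As $C^0$ is empty, we may assume that $R^{k-1}$ is given.

Let
\[ \hat L=\{(g,x,\gamma)\in G\times\bar L^k\times\Pi:\gamma(0)=\lambda(g\cdot r(x))\}, \]
and let $q\maps\hat L\to\bar L^k$ be the projection. This is a Hurewicz fibration, being a pullback of $\Pi\to G$ followed by a product projection. It is also a homotopy equivalence, because $\hat L\to\Pi\times\bar L^k$ is the pullback of the homotopy equivalence $S$ along the fibration $\Pi\times\bar L^k\to G\times\bar L^k$. Hence $q$ has a section $\sigma$, and there is a homotopy $V_\phi$ over $\bar L^k$ from $V_0=\mathrm{id}$ to $V_1=\sigma q$. Choose $u$ and $h$ for the pair $(\bar L^k,\bar D^k)$ as in Lemma \ref{lem:strom}. Lift $h$ to a homotopy $\hat h_t\maps\hat L\to\hat L$ with $\hat h_0=\mathrm{id}$ and $q\hat h_t=h_tq$.

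On the mapping cylinder $C(q)$, define
\[ U_t[y,s]=\bigl[\hat h_tV_\phi(y),\,\max(s,t)\bigr],\qquad\text{where }\phi\in I\text{ and }\phi\max(s,t)=t. \]
If $s=0<t$, then $\phi=1$ and the result depends only on $q(y)$ and $t$. If $s=t=0$, the result is $q(y)$ for every $\phi$. So $U$ is well defined. It is continuous, because the allowed triples $(s,t,\phi)$ form a compact set, whose projection onto $I^2$ is therefore a quotient map. Also $U_0$ is the identity, and $U_t$ covers $h_t$.

The quotient map $E^{k-1}\sqcup(G\times\bar L^k)\to E^k$ remains a quotient map when we multiply by $\Pi$ and restrict over the closed subspace $\hat E^k$. Together with Lemma \ref{lem:core}, this shows that $C^k$ is obtained from $C^{k-1}$ by attaching $C(q)$ along its part over $\bar D^k$. Let $R^k=R^{k-1}$ on $C^{k-1}$. For $z\in C(q)$ lying over $x\in\bar L^k$, put
\[ R^k_t(z)=\begin{cases}U_t(z)&\text{if }t\le u(x),\\[2pt] R^{k-1}_{t-u(x)}\bigl(U_{u(x)}(z)\bigr)&\text{if }t\ge u(x).\end{cases} \]
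In the second case $u(x)\le1$, so $U_{u(x)}(z)$ lies over $\bar D^k$ and gives a point of $C^{k-1}$. The formulas agree when $t=u(x)$. They agree with $R^{k-1}$ when $x\in\bar D^k$, since then $u(x)=0$. For $0<t\le u(x)$ the height is at least $t$, and for $t>u(x)$ it is positive by induction. This completes the construction.

Now let $K\subseteq\T$ be compact, say $K\subseteq\T^k$, and let $d\ge1$. Take $\theta$ from Lemma \ref{lem:code} for the numbers $k+n+1$ and $d$. Since $\theta(0,e)=1$, the formula
\[ \Psi\bigl([(x,\gamma),s],e\bigr)=\pi\bigl(\theta(s,e)\circ x\bigr) \]
defines a map $\Psi\maps C^k\times J^d\to\T$ with $\Psi(z,e)=z$ for $z\in\T^k$. At positive height, its value lies outside $\T^k$ and determines $e$. So $\Theta(z,t,e)=\Psi(R^k_t(z),e)$, for $z\in K$, has the required properties.
\end{proof}

One family of operads will serve for the necessity in Theorem \ref{thm:main} and for later examples. Given a commutative monoid $N$, let $\Com_N$ be the operad with a copy of $N$ in each positive arity and nothing in arity $0$. Composition is the product in $N$, and permutations act trivially.

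\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $\pi_0(M)$ is a group. We treat $n\ge2$ and the stated cases with $n=0$ together.

If $1_O$ is detached, we use Theorem \ref{thm:canonical}. If $1_M$ is isolated, its path component is a point. Then every element of $M$ is invertible, so $M$ is a discrete group, and it is trivial if contractible. Thus $\lambda$ is equivariant, and $(\pi,\lambda)$ is a homeomorphism with inverse $(\pi(x),g)\mapsto g\lambda(x)^{-1}\cdot x$. In the remaining case, $E$ and $\T\times G$ are roomy by Corollary \ref{cor:roomy} and Lemma \ref{lem:treeroomy}. By Lemmas \ref{lem:equivalence} and \ref{lem:classification}, the map $(\pi,\lambda)$ is homotopic to a homeomorphism.

Conversely, assume (2), and take $O=\Com_{S^1}$ and $n=2$. Every labelled $2$-tree has one binary vertex, and its other vertices are unary. Moving all $O$-labels to $1\in S^1$ shows that $\T$ is path connected. So (2) implies that $\pi_*\maps H_1(C)\to H_1(\T)$ is onto for each path component $C$ of $E$.

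Suppose that $\alpha\in\pi_0(M)$ has no right inverse. In a labelled $2$-tree, consider the unary $O$-vertices $v$ between the binary vertex and the first leaf. Let $m_v$ be the product of the $M$-labels from the binary vertex up to $v$. Let $\psi\in S^1$ be the product of the labels of those $v$ with $m_v\in\alpha$. This is continuous on each $L(T)$, since $\alpha$ is open and closed in $M$. It is unchanged by the moves; for a contraction into the binary vertex we use that $1\notin\alpha$. It is also unchanged by the action of $G$. So it defines a map $\psi\maps\T\to S^1$.

Fix $f\in O_2$ and $m\in\alpha$. Then $\psi\pi(f\circ_1(m\circ z))=z$ for $z\in O_1=S^1$, so $\psi$ is nonzero on $H_1(\T)$. On the path component $C$ of $f$, however, $\lambda_1$ lies in the component of $1$. As each $m_v$ is a left factor of $\lambda_1$, no $m_v$ lies in $\alpha$. Thus $\psi\pi$ is constant on $C$, a contradiction. So every element of $\pi_0(M)$ has a right inverse, and $\pi_0(M)$ is a group.
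\end{proof}

\section{The $W$ construction and trees with extinctions}\label{sec:W}

When $M$ is contractible we can name the spaces that occur.

\begin{theorem}\label{thm:contractible}
Let $O$ be a tame operad whose identity is not detached, and let $M\ne\{1\}$ be a tame contractible monoid. Then
\[ (O+M)_n\cong O_n\times\R^\infty\quad\text{for all }n,\qquad \T_n(O,M)\cong O_n\times\R^\infty\quad\text{for }n\ne1. \]
\end{theorem}

\begin{proof}
The identity of $M$ is not isolated, so all these spaces are roomy. By Lemmas \ref{lem:classification} and \ref{lem:equivalence}, it suffices to show that $(O+M)_n\simeq O_n$.

Choose $u$ and $h$ as in Lemma \ref{lem:strom} for each of the pairs $(O_1,\{1\})$ and $(M,\{1\})$, with $u\le1$ on $M$. Let $T$ be an alternating tree with $k\ge2$ vertices. For $x\in L(T)$, let $\mu(x)$ be the minimum of $u$ over the unary labels of $x$. Then $\mu(x)\le1$, because $T$ has an $M$-vertex. Applying $h_{t\mu(x)}$ to every unary label gives an $\Aut(T)$-equivariant strong deformation retraction of $L(T)$ onto $D(T)$. So $F^{k-1}$ is a deformation retract of $F^k$, and $F^1\to(O+M)_n$ is a weak equivalence of tame spaces. Finally, $F^1$ is $O_n$ for $n\ne1$, and is $O_1\vee M\simeq O_1$ for $n=1$.
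\end{proof}

Baez and Otter point out that extinctions can be modelled by replacing $\Com$ with $\Com_+$, which has one operation in every arity $n\ge0$, and that the spaces of trees then become infinite-dimensional \cite[Sec.\ 2]{BO}. In $\Com_+$ the identity is a composite of the binary and nullary operations, so Theorem \ref{thm:contractible} applies.

\begin{corollary}
For every $n\ge0$, the space $(\Com_++[0,\infty))_n$ of phylogenetic $n$-trees with extinctions is homeomorphic to $\R^\infty$.
\end{corollary}

Next, $W(O)_n$ is a quotient of the space of trees with vertices labelled by $O$ and internal edges labelled by the additive monoid $[0,\infty]$; see \cite{BV} and \cite[Sec.\ 7]{BO}. Placing an $M$-vertex on each internal edge, where $M=[0,\infty]$, gives a map $W(O)_n\to\T_n(O,M)$. It has a continuous inverse, which adds up the $M$-labels between consecutive $O$-vertices and discards the others. Baez and Otter show that $W(O)_n$ and $(O+[0,\infty])_n$ are homotopy equivalent for $n\ne1$. Theorems \ref{thm:canonical} and \ref{thm:contractible} sharpen this as follows.

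\begin{corollary}
Let $n\ne1$. If $1_O$ is detached, then $(O+[0,\infty])_n\cong W(O)_n\times[0,\infty]^{n+1}$. If $O$ is tame and $1_O$ is not detached, then
\[ W(O)_n\cong(O+[0,\infty])_n\cong(O+[0,\infty))_n\cong O_n\times\R^\infty. \]
\end{corollary}

\section{Counterexamples}

We finish by showing that the hypotheses in our main result cannot be dropped, even if we ask only for an abstract homeomorphism. The arity $1$ must be excluded already for $\Phyl_1=[0,\infty)$.

For the condition on $\pi_0(M)$, take $M=\N$ and $O=\Com_{[0,\infty)}$. The sum of the $M$-labels is a continuous map $(O+M)_2\to\N$, whose zero set is $O_2=[0,\infty)$. So $(O+M)_2$ has a one-dimensional path component. But $\T_2(O,M)$ is path connected, as we see by shrinking the $O$-labels to $0$, and it contains cubes of every dimension by Lemma \ref{lem:core}. Hence $(O+M)_2\not\cong\T_2(O,M)\times M^3$.

For the extra condition in arity $0$, take $M=S^3$ and $O=\Com_+$. Then $(O+M)_0$ is an algebra of $\Com_+$, that is, a commutative monoid. Moving all $M$-labels to $1$ shows that it is path connected. So it is weakly equivalent to a product of Eilenberg--Mac\,Lane spaces \cite[Cor.\ 4K.7]{Hat}, and its Hurewicz maps are injective. Since $\pi_4(S^3)\ne0=H_4(S^3)$, it cannot have $S^3$ as a factor.

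Finally we turn to tameness. Here no other definition of tree space could repair the statement.

\begin{proposition}\label{prop:wild}
There is an operad $O$ of compact Hausdorff spaces such that $(O+[0,\infty))_2$ is not homeomorphic to $Y\times[0,\infty)^3$ for any space $Y$.
\end{proposition}

\begin{proof}
Make $\{0,1,2\}$ a monoid by truncating addition at $2$. Let $N=\{0,1,2\}^A$ with $A$ uncountable, and let $O=\Com_N$. Write $\delta_a\in N$ for the indicator function of $a\in A$. Every neighbourhood of $0$ contains all but finitely many $\delta_a$. So a continuous map from $N$ to a metric space takes the same value at $\delta_a$ as at $0$ for all but countably many $a$.

Put $E=(O+[0,\infty))_2$. Adding up the $O$-labels gives a map $E\to N$. Its fibres are path connected, by shrinking the lengths to zero, and $N$ is totally disconnected. So the fibres are the path components of $E$. Let $C_0$ and $C_a$ be the fibres over $0$ and $\delta_a$. The map $\lambda$ of Section \ref{sec:splitting} restricts to a homeomorphism $C_0\to[0,\infty)^3$.

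Let $Z=\{0,1,2\}\times[0,\infty)^4$, and define $j\maps N\times Z\to E$ as follows. To form $j(b,z)$, take a binary vertex labelled $0$, insert a unary vertex labelled $b$ in the edge named by the first coordinate of $z$, and give the four resulting edges the lengths listed in $z$. Then $j(0,Z)=C_0$ and $j(\delta_a,Z)=C_a$, while $\lambda j(b,z)$ does not depend on $b$. On $C_a$, the fibre of $\lambda$ over the origin is a point. The other fibres are infinite, since the unary vertex can slide along an edge of positive length.

Suppose $E\cong Y\times[0,\infty)^3$, and let $\rho\maps E\to[0,\infty)^3$ be the projection. On each path component of $E$, all fibres of $\rho$ have the same cardinality. We have $[0,\infty)^3\cong C_0\cong Y_0\times[0,\infty)^3$ for a path component $Y_0$ of $Y$. By dimension, the Hausdorff space $Y_0$ contains no arc, so it is a point. Thus $\rho$ is bijective on $C_0$.

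Since $Z$ has a countable dense subset, we can choose $a$ such that $\rho j(\delta_a,z)=\rho j(0,z)$ for all $z\in Z$. On $C_a$ we then have $\rho=(\rho|_{C_0})(\lambda|_{C_0})^{-1}\lambda$. So $\rho$ and $\lambda$ have the same fibres on $C_a$, which is a contradiction.
\end{proof}

This example is not locally connected. We do not know whether Theorem \ref{thm:main} extends to cell complexes with uncountably many cells.

\appendix

\section{The topology of tame spaces}\label{app}

By a \define{compactum} we mean a finite-dimensional compact metrizable space. A \define{tame inclusion} is a retract of a relative cell complex with countably many cells. Tame inclusions are closed cofibrations, and they are closed under pushouts and countable composites. Here we use that an attaching map meets only finitely many cells, so that the stages of a cell complex can always be indexed by $\N$. Finite products of tame spaces are tame.

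\begin{lemma}\label{lem:tame}
Let $X$ be a tame space.
\begin{enumerate}
\item $X$ has the homotopy type of a CW complex, and is the colimit of an increasing sequence of compacta.
\item Every map to $X$ from a closed subset of a compactum extends to a neighbourhood of that subset.
\item The path components of $X$ are open, and every point that is not isolated is the start of an injective path.
\item Any given point of $X$ can be taken to be a $0$-cell of a countable cell complex that retracts onto $X$. In particular, its inclusion is a closed cofibration.
\end{enumerate}
\end{lemma}

\begin{proof}
A countable cell complex has CW homotopy type and open path components, and it is the colimit of an increasing sequence of finite subcomplexes. These are compacta. They are absolute neighbourhood retracts, because attaching a disc along its boundary to a compact absolute neighbourhood retract gives another one \cite[Ch.\ VI]{Hu}. Every compact subset lies in one of them. This gives (1), (2) and the first part of (3) for cell complexes, and these properties pass to retracts. The rest of (3) follows because the image of a path is a Peano continuum, and so is arcwise connected. For (4), subdivide the open cell that contains the point.
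\end{proof}

\begin{lemma}\label{lem:cells}
If $O$ and $P$ are tame and $T$ is a coloured tree, then $D(T)/\Aut(T)\to L(T)/\Aut(T)$ is a tame inclusion of tame spaces.
\end{lemma}

\begin{proof}
This pair depends functorially on the $S_j$-spaces $O_j$ and $P_j$, with their base points in arity one, and makes no use of composition. So we may assume that these are countable $S_j$-cell complexes and that the base points are $0$-cells. Then $L(T)$ is a countable cell complex whose cells are products of cubes, the stage of a product being the sum of the stages of its factors. The subspace $D(T)$ is a subcomplex. The group $\Aut(T)$ permutes the cells of each stage, and the stabilizer $H$ of a cell acts on its cube $I^d$ by permuting coordinates. So the quotient is built by attaching spaces $I^d/H$ along $\partial I^d/H$. Barycentric subdivision makes each of these a finite CW pair.
\end{proof}

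\begin{lemma}\label{lem:strom}
If $D\subseteq L$ is a closed cofibration, there are a map $u\maps L\to[0,2]$ vanishing on $D$ and a homotopy $h_t\maps L\to L$ with $h_0=\mathrm{id}$, such that $h_{u(x)}(x)\in D$ whenever $u(x)\le1$. If $D\to L$ is also a homotopy equivalence, we can take $u\le1$.
\end{lemma}

\begin{proof}
Str{\o}m \cite[Lemma 4]{Strom} gives $\varphi\maps L\to I$ vanishing on $D$ and a homotopy $H$ from the identity with $H_t(x)\in D$ for $t>\varphi(x)$. If $D$ is a strong deformation retract, one can take $\varphi<1$. Since $D$ is closed, $H_{\varphi(x)}(x)\in D$ whenever $\varphi(x)<1$. Take $u=2\varphi$ and $h_t=H_{t/2}$ for the first statement, and $u=\varphi$ and $h=H$ for the second.
\end{proof}

We end with Sakai's back-and-forth argument, keeping track of homotopies.

\begin{proof}[Proof of Lemma \ref{lem:classification}]
Let $X$ be roomy, $A$ a compactum and $B\subseteq A$ closed. We first show:
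\begin{itemize}
\item[($*$)] any map $g\maps A\to X$ that is injective on $B$ is homotopic relative to $B$ to an embedding.
\end{itemize}
Choose an embedding $e\maps A\to J^d$, a map $\delta\maps A\to I$ with zero set $B$, and a map $\Theta$ for $K=g(A)$. Then $g_t(a)=\Theta(g(a),t\delta(a),e(a))$ is a homotopy from $g$ relative to $B$. For $a\notin B$, the point $g_1(a)$ lies outside $K$ and determines $a$. So $g_1$ is injective, which proves ($*$).

Sakai's characterization \cite{Sak} says that a colimit $X$ of an increasing sequence of compacta is an $\R^\infty$-manifold if every embedding into $X$ of a closed subset of a compactum extends to an embedding of a neighbourhood. This holds by Lemma \ref{lem:tame} and ($*$).

Now let $f\maps X\to Y$ be a homotopy equivalence of roomy spaces. Its mapping cylinder $Z$ is tame, and contains $X$ and $Y$ as strong deformation retracts. Define a \define{matching} to be a homeomorphism $h$ from a compact set $B\subseteq X$ to a compact subset of $Y$, together with a homotopy in $Z$ from the inclusion of $B$ to $h$.

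A matching extends over any compact set $A\subseteq X$ containing $B$. Indeed, by Lemma \ref{lem:tame}(2) and Borsuk's homotopy extension theorem, its homotopy extends to a homotopy $A\times I\to Z$ starting at the inclusion. The final map can be deformed into $Y$ relative to $B$, and then by ($*$) to an embedding into $Y$. We append these deformations, running them at the point $a$ during a time $\delta(a)$, and rescale the total time to $1$. As they are stationary on $B$, the result is continuous and extends the given homotopy.

By symmetry, a matching also extends so that its image contains any given compact subset of $Y$. Start with the empty matching and alternate these two steps, using sequences of compacta with colimits $X$ and $Y$. The union of the resulting matchings is a homeomorphism $X\to Y$ that is homotopic in $Z$ to the inclusion of $X$. Retracting $Z$ onto $Y$ shows that it is homotopic to $f$.
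\end{proof}

\end{document}
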